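\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\es}{\varepsilon^\star}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On the Rate of Sample Amplification: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How well can $n$ i.i.d.\ samples from an unknown distribution be made to imitate $n+m$ such samples? Axelrod, Garg, Han, Sharan and Valiant showed that the optimal total variation error has order $m\sqrt d/n$ in $d$-dimensional exponential families, and at least this order in product models. We give short, self-contained proofs of their upper and lower bounds, using Chebyshev's inequality and the ordinary central limit theorem in place of Edgeworth expansions and local estimates. The upper bounds no longer need continuity, and the lower bound loses its remainder term. One intermediate inequality in the original upper bounds is false with the stated constant. We give a counterexample and prove a corrected version.
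\end{abstract}

\section{Introduction}

Suppose that we hold $n$ independent draws from an unknown distribution $P$ and wish to pass them off as $n+m$ draws, before a judge who knows $P$. How does the chance of being caught grow with $m$ and with the dimension? This is the sample amplification problem of \cite{AGSV20}.

\begin{definition}[Amplification error]
For a class $\calP$ of distributions on $\mathcal X$ and integers $n,m\ge1$, let
\[
\es(\calP,n,m)\triangleq\inf_K\sup_{P\in\calP}\|P^{\otimes n}\circ K^{-1}-P^{\otimes(n+m)}\|_{\TV},
\]
where $K$ ranges over randomized maps from $\mathcal X^n$ to $\mathcal X^{n+m}$.
\end{definition}

The central result of Axelrod, Garg, Han, Sharan and Valiant \cite{AGHSV24} is that this error has order $m\sqrt d/n$. It consists of four bounds, which are Theorems 4.5, 4.6, 6.3 and 6.5 in the arXiv version:
\begin{align}
\es&\le C/\sqrt n+m\sqrt d/n &&\text{for exponential families},\label{eq:U1}\\
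\es&\le C\big(d/n^2+m\sqrt d/n\big) &&\text{for product exponential families},\label{eq:U2}\\
\es&\ge c\big(m\sqrt d/n\wedge1\big)-C(\log n/n)^{1/3} &&\text{for exponential families},\label{eq:L1}\\
\es&\ge c\big(m\sqrt d/n\wedge1\big) &&\text{for product models}.\label{eq:L2}
\end{align}
In \eqref{eq:U1}, $C$ depends only on $d$ and a bound on standardized third moments. In \eqref{eq:U2}, tenth moments are assumed and $C$ is free of $n$ and $d$. In \eqref{eq:L1}, $C$ depends on the family. The constant $c$ is absolute. The first three bounds assume that the sufficient statistic has a density, and the last assumes a mild condition on Hellinger distances.

We prove all four bounds from scratch. Since amplifiers can be composed, each bound needs to be proved only for a convenient step size: $m=1$ for the upper bounds, and $m\approx n/\sqrt d$ for \eqref{eq:L1}. Our contributions are as follows (see also Table \ref{tab}).

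\begin{enumerate}
\item \textbf{Upper bounds by one insertion at a time.} We insert draws from the maximum likelihood fit at random positions. The error of one insertion is controlled by the variance of an average. This gives \eqref{eq:U1} and \eqref{eq:U2} with explicit constants, with no density, and with fourth moments in place of tenth.

\item \textbf{Lower bounds by averaging over a threshold.} The proof of \eqref{eq:L2} in \cite{AGHSV24} estimates the probability that a Bernoulli sum hits one prescribed value. We leave that value free, and Chebyshev's inequality then suffices. The ordinary central limit theorem (CLT) carries the result over to \eqref{eq:L1}, with no remainder for large $n$.

\item \textbf{A correction.} In \cite{AGHSV24}, the right sides of \eqref{eq:U1} and \eqref{eq:U2} are also asserted to bound the distance between the sample means of the sufficient statistic at sizes $n$ and $n+m$. This is false with a constant that is uniform in the parameter. We prove it with a constant that is uniform on compact sets. Our proofs of \eqref{eq:U1}--\eqref{eq:L2} do not use this part.
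\end{enumerate}

\begin{table}[t]
\centering\small
\begin{tabular}{lp{6.6cm}p{5.2cm}}
\toprule
\textbf{Result in \cite{AGHSV24}} & \textbf{Tools used there} & \textbf{Tools used here}\\
\midrule
Theorems 4.5, 4.6 & Total variation CLT and Edgeworth expansion; Hellinger bounds for the expansions & Insertion, a differential inequality, Markov (Theorem \ref{thm:upper})\\[2pt]
Theorems 5.2, 5.5 & Second moment of a mixture over subsets; Hoeffding's convex ordering & Variance of an average (Lemma \ref{lem:insert})\\[2pt]
Theorems 6.4, 6.5 & Hoeffding's comparison of Bernoulli sums; Stirling's formula; a ratio lemma; two cases & Chebyshev (Theorem \ref{thm:product})\\[2pt]
Theorem 6.3 & Total variation CLT with a rate; truncated Gaussian prior; Anderson's lemma & Ordinary CLT (Theorem \ref{thm:lowerexp})\\
\bottomrule
\end{tabular}
\caption{The results reproved in this paper and the ingredients of the two proofs.}\label{tab}
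\end{table}

\section{Connections and limitations}

\textbf{Connections with earlier work.} The quantity $\es$ is the deficiency of $n$ observations with respect to $n+m$, studied by Le Cam \cite{LeC74}. Helgeland \cite{Hel82} and Mammen \cite{Mam86} found the order $1/n$ per additional observation in finite-dimensional models. Inserting one estimated draw at a random position is Helgeland's device; see Wiklund \cite{Wik20} for an account. Sample splitting and coordinatewise shuffling appear in \cite{AGHSV24}. Feldman, Kale, Majid and Talwar \cite{FKMT26} recently bounded the $\chi^2$ cost of a single step in discrete and Gaussian models, and composed such steps. Our bound on the maximum likelihood estimator is a standard self-concordance argument \cite{NN94,OB21}. What we add is that these tools yield \eqref{eq:U1} and \eqref{eq:U2} from the moment condition alone.

For the lower bounds we keep the hypercube prior, the thresholded Hamming loss and the pigeonhole step of \cite{AGHSV24}. Hypercubes are also used to bound deficiencies in \cite{RS18,Wik20}. The telescoping identity in Lemma \ref{lem:bern} is a discrete Margulis--Russo formula, whose differential form appears in \cite{AGHSV24}. Convergence of Bayes risks in finite experiments is due to Le Cam \cite{LY00}. Our simplifications are the average over thresholds, and the use of composition to avoid any rate in the CLT. The proof of the corrected inequality uses Daniels' tilting \cite{Dan54} and Prokhorov's idea of splitting off a bounded part of the density \cite{Pro52}.

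\textbf{Limitations.} We have not optimized the constants. We do not revisit the exact Gaussian formula or the special models treated in \cite{AGHSV24}.

\textbf{Organization.} Section \ref{sec:prelim} fixes notation. Sections \ref{sec:upper} and \ref{sec:lower} present the upper and lower bounds, and Section \ref{sec:suff} presents the correction. Appendices \ref{app:thm} and \ref{app:lem} prove the bounds, and Appendix \ref{app:suff} proves the correction.

\section{Preliminaries}\label{sec:prelim}

We write $\calL(X)$ for the law of $X$, $\|\cdot\|$ for the Euclidean norm, and $H^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$. Over products, $\KL$ adds and $1-H^2$ multiplies. We use the textbook inequalities
\begin{gather}
H^2\le\|P-Q\|_{\TV}\le\sqrt{1-(1-H^2)^2}\le\sqrt2\,H,\label{eq:hell}\\
\|P-Q\|_{\TV}\le\tfrac12\sqrt{\chi^2},\qquad \|P-Q\|_{\TV}\le\sqrt{\KL/2},\qquad\KL\le\chi^2.\label{eq:chi}
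\end{gather}

A $d$-dimensional \emph{exponential family} has the form $dP_\theta=\exp(\theta^\top T(x)-A(\theta))\,d\nu(x)$, with $\theta$ in the convex set $\Theta=\{\theta\in\bR^d:A(\theta)<\infty\}$. The mean and covariance of $T$ are $\mu_\theta=\nabla A(\theta)$ and $\Sigma_\theta=\nabla^2A(\theta)$. The moment condition of \cite{AGHSV24} of order $q$ is the finiteness of
\[
M_q\triangleq\sup_{\theta\in\Theta}\bE_\theta\big\|\Sigma_\theta^{-1/2}(T(X)-\mu_\theta)\big\|^q .
\]
This condition differentiates $A$ and inverts $\Sigma_\theta$ at every point of $\Theta$. Accordingly, as is implicit in \cite{AGHSV24}, we take $\Theta$ nonempty and open and $\Sigma_\theta$ nonsingular. Then $\nabla A$ is a diffeomorphism onto an open set. Note that $1\le M_3\le M_4\le M_{10}$. We write $T_n=n^{-1}\sum_{i\le n}T(X_i)$. To \emph{standardize at $\theta$} is to shift the parameter and transform $T$ affinely, so that $\theta=0$, $A(0)=0$, $\mu_0=0$ and $\Sigma_0=I_d$. This changes neither $\calP$ nor $M_q$.

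\begin{lemma}[Composition]\label{lem:comp}
For $N\ge n$ and $\ell,m\ge1$, we have $\es(\calP,N,\ell)\le\lceil\ell/m\rceil\,\es(\calP,n,m)$.
\end{lemma}

\section{Sample amplification via learning}\label{sec:upper}

\subsection{The general result}

\begin{theorem}\label{thm:upper}
Let $n,m\ge1$.
\begin{enumerate}
\item[(i)] If $\calP$ is a $d$-dimensional exponential family with $M_3\le M$, then
\[
\es(\calP,n,m)\le\frac{m\sqrt d}{n}+15M\sqrt{\frac dn}.
\]
\item[(ii)] If $\calP$ is a product of $d$ one-dimensional exponential families, each with $M_4\le M$, then
\[
\es(\calP,n,m)\le\frac{3m\sqrt d}{n}+\frac{7500M^5d}{n^2}.
\]
\end{enumerate}
\end{theorem}

These are \eqref{eq:U1} and \eqref{eq:U2}, with the same leading constant $1$ in \eqref{eq:U1}.

\subsection{The insertion approach}

Algorithm \ref{alg} applies to a product $\calP=\prod_{j=1}^b\calP_j$ of $b$ classes. We use $b=1$ for part (i) and $b=d$ for part (ii).

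\begin{algorithm}[ht]
\caption{\textsc{Sample amplification via insertion}}\label{alg}
\begin{algorithmic}[1]
\State From $X_1,\dots,X_k$, compute an estimate $\widehat P_j$ of $P_j$ for each $j\le b$.
\State For each $j$, list the $j$-th components of $X_{k+1},\dots,X_n$.
\State Repeat $m$ times: independently for each $j$, insert a draw from $\widehat P_j$ at a uniformly random position of list $j$.
\State Output $X_1,\dots,X_k$, followed by the $n-k+m$ vectors read across the lists.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Insertion]\label{lem:insert}
Under $P=\prod_jP_j$, the total variation error of Algorithm \ref{alg} is at most
\[
\bE\left[1\wedge m\sqrt{\frac{\sum_j\chi^2(\widehat P_j\|P_j)}{\kappa\,(n-k+1)}}\right],
\]
where $\kappa=2$ in general and $\kappa=4$ if $b=1$.
\end{lemma}

Let $r_{\chi^2}(\calP_j,k)$ be the minimax expected $\chi^2$ error of learning $\calP_j$ from $k$ samples. With $k=n/2$, Jensen's inequality turns the lemma into $\es\le m\big(\sum_jr_{\chi^2}(\calP_j,n/2)/n\big)^{1/2}$. This recovers Theorems 5.2 and 5.5 of \cite{AGHSV24}.

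In an exponential family we learn by maximum likelihood. Let $\widehat\theta$ solve $\nabla A(\widehat\theta)=T_k$ if a solution exists, and let it be a fixed point of $\Theta$ otherwise.

\begin{lemma}[Maximum likelihood]\label{lem:mle}
Let $M_3\le M$, $\theta\in\Theta$ and $Z=\|\Sigma_\theta^{-1/2}(T_k-\mu_\theta)\|$. If $Z\le1/(5M)$, then
\[
\sqrt{\chi^2(P_{\widehat\theta}\|P_\theta)}\le Z(1+5MZ)\le2Z.
\]
\end{lemma}

Since $\bE Z^2=d/k$, the estimate has $\chi^2$ error about $d/n$. Insertion divides this by another factor of order $n$, so each new sample costs about $\sqrt d/n$.

\section{Minimax lower bounds}\label{sec:lower}

\subsection{General idea}

Choose distributions $P_u\in\calP$ indexed by $u\in\{\pm1\}^d$, and draw $u$ uniformly. Let
\[
F_N(t)\triangleq\sup_{\widehat u}\bP\big(d_{\mathrm H}(\widehat u,u)\le t\big),
\]
where $d_{\mathrm H}$ is the Hamming distance and $\widehat u$ ranges over randomized estimators based on $N$ samples from $P_u$. An estimator for $n+m$ samples can be run on the output of an amplifier. Hence
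\begin{equation}\label{eq:bayes}
\es(\calP,n,m)\ge F_{n+m}(t)-F_n(t)\qquad\text{for every }t.
\end{equation}
In a product model, $F_N$ is the distribution function of a sum of independent Bernoulli variables. The next lemma supplies a good $t$ without locating it.

\begin{lemma}[Averaging over thresholds]\label{lem:bern}
Let $W$ and $W'$ be sums of $d$ independent Bernoulli variables, with parameters $p_j$ and $p_j'\le p_j$ respectively. Put $g=\sum_j(p_j-p_j')$. Then some integer $t$ satisfies
\[
\bP(W'\le t)-\bP(W\le t)\ge\frac17\Big(\frac g{\sqrt d}\wedge1\Big).
\]
\end{lemma}

\subsection{Product models and exponential families}

\begin{theorem}\label{thm:product}
Let $\calP=\prod_{j=1}^d\calP_j$. Pick $P_{j,+},P_{j,-}\in\calP_j$, and set $\tau_j(N)=\|P_{j,+}^{\otimes N}-P_{j,-}^{\otimes N}\|_{\TV}$.
\begin{enumerate}
\item[(i)] For all $n,m\ge1$,
\[
\es(\calP,n,m)\ge\frac17\Big(\frac1{2\sqrt d}\sum_{j=1}^d\big(\tau_j(n+m)-\tau_j(n)\big)\wedge1\Big).
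\]
\item[(ii)] If $1/(10n)\le H^2(P_{j,+},P_{j,-})\le1/(5n)$ for every $j$, then for all $m\ge1$,
\[
\es(\calP,n,m)\ge\frac1{1120}\Big(\frac{m\sqrt d}n\wedge1\Big).
\]
\end{enumerate}
\end{theorem}

Part (ii) is \eqref{eq:L2}, under the hypothesis of \cite{AGHSV24}. The form stated there follows by taking $m=\lceil c\varepsilon n/\sqrt d\rceil$. Part (i) gives $\es\ge\varepsilon/7$ when every increment is at least $2\varepsilon/\sqrt d$ and $\varepsilon\le1$. This is Theorem 6.4 of \cite{AGHSV24}, without its requirement that the $\tau_j$ be compared at levels bounded away from $0$ and $1$.

\begin{theorem}\label{thm:lowerexp}
For every $d$-dimensional exponential family $\calP$ there is an $n_0$ such that
\[
\es(\calP,n,m)\ge\frac1{200}\Big(\frac{m\sqrt d}n\wedge1\Big)\qquad\text{for all }n\ge n_0,\ m\ge1.
\]
\end{theorem}

This implies \eqref{eq:L1}, because a large $C$ makes \eqref{eq:L1} trivial for $2\le n<n_0$.\footnote{At $n=1$ the remainder in \eqref{eq:L1} vanishes, and one applies Theorem \ref{thm:product}(ii) with a single factor. A suitable pair exists by continuity when $T(X)$ has a density. Indeed, as $\eta$ moves from $\theta$ along a ray to the boundary of $\Theta$ or to infinity, $dP_\eta/dP_\theta\to0$ almost surely, so $H^2(P_\eta,P_\theta)\to1$.} Unlike \eqref{eq:L1}, it is informative even for $m=1$.

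\section{Discussions on amplification via sufficient statistics}\label{sec:suff}

The amplifier behind \eqref{eq:U1} and \eqref{eq:U2} in \cite{AGHSV24} draws $n+m$ samples from their conditional law given that $T_{n+m}$ equals the observed $T_n$. Its error under $P_\theta$ is $\|\calL(T_n)-\calL(T_{n+m})\|_{\TV}$. Theorems 4.5 and 4.6 there bound this distance by the right sides of \eqref{eq:U1} and \eqref{eq:U2}, with $C$ independent of $\theta$. The following family rules this out.

\begin{example}[A nearly lattice family]\label{ex}
Let $d=1$, $T(x)=x$ and $\nu=\sum_{i\in\bZ}e^{-i^2/2}\,\mathrm{Unif}[i,i+2^{-|i|}]$. Then $\Theta=\bR$, every $P_\theta$ has a density, and $M_q<\infty$ for all $q$. Nevertheless, $\sup_\theta\|\calL(T_n)-\calL(T_{n+1})\|_{\TV}\ge1/2$ for all large $n$.
\end{example}

The original argument applies the expansions of \cite{BC16} uniformly in $\theta$. The proofs of those expansions use a local lower bound on the density, which moments do not control. Theorem \ref{thm:upper} applies to Example \ref{ex}, so the conclusions about $\es$ stand. The claim about $T_n$ becomes true once the constant may depend on the parameter.

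\begin{theorem}\label{thm:suff}
Suppose that $T(X)$ has a Lebesgue density, and let $\Theta_0\subset\Theta$ be compact. There is an $n_0$ such that, for all $\theta\in\Theta_0$ and $n\ge n_0$,
\begin{equation}\label{eq:onestep}
H^2(\calL(T_n),\calL(T_{n+1}))\le\frac d{2n^2}.
\end{equation}
For a product of one-dimensional families, the largest of the thresholds $n_0$ of the factors will do.
\end{theorem}

By \eqref{eq:hell} and the triangle inequality, $\|\calL(T_n)-\calL(T_{n+m})\|_{\TV}\le m\sqrt d/n$ for $n\ge n_0$ and all $m$. Hence this distance obeys \eqref{eq:U1} with $C=\sqrt{n_0}$, and \eqref{eq:U2} with $C=n_0^2$, for every $n$.

\appendix

\section{Proof of main theorems}\label{app:thm}

\subsection{Proof of Theorem \ref{thm:upper}}

Run Algorithm \ref{alg} with maximum likelihood and $k=\lceil n/2\rceil$, so that $k(n-k+1)\ge n^2/4$.

(i) Put $x=m\sqrt d/n$ and $y=5M\sqrt{d/k}$. Since $\bE Z^2=d/k$, Lemmas \ref{lem:insert} and \ref{lem:mle} and Markov's inequality give
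\[
\es\le\bP\Big(Z>\frac1{5M}\Big)+\frac{m\,\bE[Z+5MZ^2]}{2\sqrt{n-k+1}}\le y^2+x(1+y).
\]
If $x,y\le1$, this is at most $x+2y$. Otherwise $\es\le1\le x+2y$. Finally, $2y\le15M\sqrt{d/n}$.

(ii) Let $Z_j$ be the variable of Lemma \ref{lem:mle} in coordinate $j$. Then $\bE Z_j^2=1/k$ and $\bE Z_j^4\le(M+3(k-1))/k^3\le3M/k^2$. The same lemmas, with Markov's and Jensen's inequalities, give
\[
\es\le\sum_j\bP\Big(Z_j>\frac1{5M}\Big)+m\sqrt{\frac{\sum_j4\,\bE Z_j^2}{2(n-k+1)}}
\le d\,(5M)^4\,\frac{12M}{n^2}+\frac{2\sqrt2\,m\sqrt d}n.\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:product}}

(i) Take $P_u=\prod_jP_{j,u_j}$. Given the data, the signs $u_j$ are independent. Hence, given also its internal randomness, any estimator errs independently across coordinates. Guessing the more probable sign minimizes all these error probabilities at once, so it attains $F_N(t)$ for every $t$. Unconditionally, this rule errs independently across coordinates, with probabilities $(1-\tau_j(N))/2$. Thus
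\begin{equation}\label{eq:F}
F_N(t)=\bP\Big(\sum_j\mathrm{Bern}\Big(\frac{1-\tau_j(N)}2\Big)\le t\Big).
\end{equation}
Each $\tau_j$ is nondecreasing, so the claim follows from \eqref{eq:bayes} and Lemma \ref{lem:bern}.

(ii) By \eqref{eq:hell},
\[
\tau_j(n)\le\sqrt{1-\big(1-\tfrac1{5n}\big)^{2n}}\le0.6,\qquad
\tau_j(20n)\ge1-\big(1-\tfrac1{10n}\big)^{20n}\ge0.86.
\]
So $\sum_j\tau_j$ grows by at least $d/4$ over $r=\lceil19n/m\rceil$ steps of length $m$, starting at $n$. One of these steps, from some $N\ge n$ to $N+m$, gains at least $d/(4r)$. By Lemma \ref{lem:comp}, part (i), and $r\le20\max\{1,n/m\}$,
\[
\es(\calP,n,m)\ge\es(\calP,N,m)\ge\frac17\Big(\frac{\sqrt d}{8r}\wedge1\Big)\ge\frac1{1120}\Big(\frac{m\sqrt d}n\wedge1\Big).\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:lowerexp}}

Standardize at any point, and use the parameters $u/\sqrt n$ for $u\in\{\pm1\}^d$. They lie in $\Theta$ for large $n$. For $N$ samples, the likelihood ratio against the parameter $0$ is $L_u=\exp\big(Nu^\top T_N/\sqrt n-NA(u/\sqrt n)\big)$, and
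\[
F_N(t)=\bE_0\Big[\max_{a\in\{\pm1\}^d}2^{-d}\sum_{u:\,d_{\mathrm H}(a,u)\le t}L_u\Big].
\]
Let $n\to\infty$ with $N/n\to s>0$. We have $A(\theta)=\|\theta\|^2/2+O(\|\theta\|^3)$. By the CLT, $(L_u)_u$ converges in law to $\big(\exp(\sqrt s\,u^\top G-sd/2)\big)_u$ with $G\sim\calN(0,I_d)$. Also $\bE_0L_u^2=\exp\big(NA(2u/\sqrt n)-2NA(u/\sqrt n)\big)$ stays bounded, so the expectations converge.

The limiting variables are the likelihood ratios of one observation from $\calN(\sqrt s\,u,I_d)$, which is a product model. So by \eqref{eq:F}, with $\Phi$ the standard normal distribution function,
\[
F_N(t)\to\bP\big(\mathrm{Bin}(d,1-\Phi(\sqrt s))\le t\big).
\]
Apply this with $N=n$ and $N=n+\ell$, where $\ell=\lceil n/\sqrt d\rceil$. Since $s\mapsto\Phi(\sqrt s)$ is concave, the means of the two binomials differ by
\[
g=d\Big(\Phi\big(\sqrt{1+d^{-1/2}}\big)-\Phi(1)\Big)\ge\sqrt d\,\big(\Phi(\sqrt2)-\Phi(1)\big)>0.075\sqrt d .
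\]
By Lemma \ref{lem:bern} and \eqref{eq:bayes}, $\es(\calP,n,\ell)\ge1/100$ for all large $n$. Lemma \ref{lem:comp} finishes the proof, because $\lceil\ell/m\rceil=\lceil n/(m\sqrt d)\rceil\le2\max\{1,n/(m\sqrt d)\}$.\qed

\section{Proof of main lemmas}\label{app:lem}

\subsection{Proof of Lemma \ref{lem:comp}}

Applying an amplifier to the first $n$ entries of a longer sample, and keeping the rest, adds $m$ samples with the same error. Do this $\lceil\ell/m\rceil$ times and discard the surplus. By the triangle and data-processing inequalities, the total error is at most the sum of the errors of the steps.\qed

\subsection{Proof of Lemma \ref{lem:insert}}

Condition on $X_1,\dots,X_k$. We may assume that each $\chi_j^2=\chi^2(\widehat P_j\|P_j)$ is finite. Apply one round of insertions to $N\ge n-k$ genuine samples. List $j$ then has density
\[
\frac1{N+1}\sum_{i=1}^{N+1}\frac{d\widehat P_j}{dP_j}(z_i)
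\]
with respect to $P_j^{\otimes(N+1)}$. This is an average of i.i.d.\ variables with mean $1$ and variance $\chi_j^2$, so the $\chi^2$ divergence of the list is $\chi_j^2/(N+1)$. The lists are independent. By \eqref{eq:chi}, the round has error at most $\big(\sum_j\chi_j^2/(\kappa(N+1))\big)^{1/2}$.

The errors of the $m$ rounds add, as in Lemma \ref{lem:comp}. Since $X_1,\dots,X_k$ are output unchanged, the overall error is the expectation of the conditional error.\qed

\subsection{Proof of Lemma \ref{lem:mle}}

Standardize at $\theta$, so that $Z=\|T_k\|$. For a unit vector $v$, let $\psi(t)=A(tv)$. The derivatives $\psi''$ and $\psi'''$ are the variance and third central moment of $v^\top T$ under $P_{tv}$, so $|\psi'''|\le M(\psi'')^{3/2}$. Hence $(\psi'')^{-1/2}$ is $(M/2)$-Lipschitz. It equals $1$ at $0$, so
\begin{equation}\label{eq:sc}
(1+Mt/2)^{-2}\le\psi''(t)\le(1-Mt/2)^{-2},\qquad0\le t<2/M,
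\end{equation}
as long as $tv\in\Theta$. The ray cannot leave the open set $\Theta$ at a time $t_*<2/M$: then $\psi$ would be bounded on $[0,t_*)$, and Fatou's lemma would give $t_*v\in\Theta$.

Integrating \eqref{eq:sc} gives $\psi'(t)\ge t/(1+Mt/2)$. In particular $\psi'(1/M)\ge2/(3M)>Z$. So $\eta\mapsto\eta^\top T_k-A(\eta)$ has negative radial derivative on the sphere $\|\eta\|=1/M$. Its maximum over the enclosed ball is therefore a stationary point, namely $\widehat\theta$. Write $\widehat\theta=rv$ with $0<r<1/M$, the case $r=0$ being trivial. From $r/(1+Mr/2)\le\psi'(r)=v^\top T_k\le Z$ we get $1/r\ge1/Z-M/2$.

Let $\chi^2=\chi^2(P_{\widehat\theta}\|P_0)$ and $a=r/(1-Mr)$. Then $1/a\ge1/Z-3M/2>1$, and by \eqref{eq:sc},
\[
\log(1+\chi^2)=\psi(2r)-2\psi(r)+\psi(0)\le r^2\max_{[0,2r]}\psi''\le a^2.
\]
Thus $\chi^2\le e^{a^2}-1\le a^2/(1-a)^2$. As $M\ge1$, this gives $1/\chi\ge1/a-1\ge1/Z-5M/2$. Finally, $\chi\le Z/(1-5MZ/2)\le Z(1+5MZ)$, because $5MZ\le1$.\qed

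\subsection{Proof of Lemma \ref{lem:bern}}

Raising the $p_j'$ only lowers $\bP(W'\le t)$, so we may assume $g\le\sqrt d$. Take independent $B_j\sim\mathrm{Bern}(p_j)$ and $B_j'\sim\mathrm{Bern}(p_j')$, and let $S_j=\sum_{i<j}B_i'+\sum_{i>j}B_i$. Replacing one summand at a time gives, for integer $t$,
\[
\bP(W'\le t)-\bP(W\le t)=\sum_{j=1}^d(p_j-p_j')\,\bP(S_j=t).
\]
Each $S_j$ has variance at most $d/4$ and mean in $[\bE W-g-1,\bE W]\subseteq[\bE W-2\sqrt d,\bE W]$. By Chebyshev's inequality, it lies in $I=[\bE W-3\sqrt d,\bE W+\sqrt d]$ with probability at least $3/4$. Summing the display over the integers $t\in I$ therefore gives at least $3g/4$. There are at most $5\sqrt d$ of them, so one contributes at least $3g/(20\sqrt d)\ge g/(7\sqrt d)$.\qed

\section{Proofs for Section \ref{sec:suff}}\label{app:suff}

\subsection{Verification of Example \ref{ex}}

Under $P_\theta$, a point $x$ of the $i$-th interval has weight proportional to $\exp(-(i-\theta)^2/2+\theta(x-i))$ relative to the uniform law on that interval. Here $|\theta(x-i)|\le|\theta|2^{-|i|}\le1+|i-\theta|$. So the interval has probability $\exp(-(i-\theta)^2/2+O(1+|i-\theta|))$, uniformly in $i$ and $\theta$. Consequently each moment of $X-\theta$ is bounded uniformly in $\theta$. The intervals $\lfloor\theta\rfloor$ and $\lfloor\theta\rfloor+2$ keep the variance bounded below. Hence $M_q<\infty$.

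As $\theta\to\infty$ through the integers, $X-\theta$ converges in law to $Y$, where $\bP(Y=i)\propto e^{-i^2/2}$ on $\bZ$. The sample means $\bar Y_n$ and $\bar Y_{n+1}$ lie in $\bZ/n$ and $\bZ/(n+1)$, which meet only in $\bZ$. Total variation is lower semicontinuous under weak convergence, so
\[
\sup_\theta\|\calL(T_n)-\calL(T_{n+1})\|_{\TV}\ge\bP(\bar Y_n\notin\bZ)\ge1-\max_a\bP(Y\equiv a\bmod n).
\]
The right side tends to $1-\bP(Y=0)>0.6$.\qed

\subsection{Proof of Theorem \ref{thm:suff}}

The product claim follows from the case $d=1$, since $H^2$ is subadditive over products. By compactness, it suffices to prove \eqref{eq:onestep} eventually along any sequence with $n\to\infty$ and $\theta=\theta_n\to\theta_*\in\Theta_0$. Standardize at $\theta_*$, and let $N\in\{n,n+1\}$.

Choose a bounded set $B$ on which the density of $T$ under $P_{\theta_*}$ is bounded, with $P_{\theta_*}(T\in B)>1/2$. For $\eta$ near $\theta_*$, let $f_{N,\eta}$ be the sub-probability density of $T_N$ under $P_\eta$ on the event that at least two of the $T(X_i)$ lie in $B$. The omitted mass is exponentially small.

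Consider $t$ with $w\triangleq n\|t-\mu_\theta\|^2\le\sqrt n$, and set $\eta=(\nabla A)^{-1}(t)$. Then $\eta\to\theta_*$, and all estimates below are uniform in such $t$. By Taylor's formula,
\[
D\triangleq A(\theta)-A(\eta)-(\theta-\eta)^\top t=(1+o(1))\frac{w}{2n}.
\]
Let $\phi(s)=\bE_\eta e^{is^\top(T-t)}$ and $\rho(s)=\bE_\eta[e^{is^\top(T-t)};T\notin B]$, so that $|\rho|\le1/2$. On the retained event, $N(T_N-t)$ has Fourier transform $\gamma_N=\phi^N-\rho^N-N(\phi-\rho)\rho^{N-1}$. Taylor's formula for $z\mapsto z^N$ gives
\[
|\gamma_N|\le N^2|\phi-\rho|^2\max\{|\phi|,|\rho|\}^{N-2},
\]
and $\int|\phi-\rho|^2=O(1)$ by Plancherel's theorem. So the densities have continuous versions. Tilting and Fourier inversion give
\begin{equation}\label{eq:tilt}
f_{N,\theta}(t)=e^{-ND}f_{N,\eta}(t)=e^{-ND}\Big(\frac N{2\pi}\Big)^d\int\gamma_N(s)\,ds.
\end{equation}

Fix a small $\delta>0$ such that $|\phi(s)|\le e^{-\|s\|^2/4}$ for $\|s\|\le\delta$ and large $n$. On $\|s\|\ge\delta$, $|\phi|$ is bounded away from $1$. This holds at $\theta_*$ because $T$ has a density, and it persists because $P_\eta\to P_{\theta_*}$ in total variation. Hence $\int\gamma_N=J_N+O(e^{-cn})$ for some $c>0$, where $J_N=\int_{\|s\|\le\delta}\phi^N$.

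Now $n(\phi(s/\sqrt n)-1)$ tends to $-\|s\|^2/2$ and is at most $\|s\|^2$ in modulus. Dominated convergence gives
\[
n^{d/2}J_n\to(2\pi)^{d/2},\qquad n^{d/2}\cdot n(J_{n+1}-J_n)\to-\frac d2(2\pi)^{d/2}.
\]
Substituting in \eqref{eq:tilt},
\[
\sqrt{\frac{f_{n+1,\theta}(t)}{f_{n,\theta}(t)}}
=e^{-D/2}\Big(1+\frac1n\Big)^{d/2}\Big(1-\frac{d+o(1)}{2n}\Big)^{1/2}
=1+\frac{d-w+o(1+w)}{4n}.
\]

By the Chernoff bound, both laws give mass $O(e^{-c\sqrt n})$ to the region $w>\sqrt n$. Discarded mass adds at most its own size to $2H^2$, since $(\sqrt{f+a}-\sqrt{g+b})^2\le(\sqrt f-\sqrt g)^2+a+b$. Put $V=n\|T_n-\mu_\theta\|^2$. Expanding the sums shows that $\bE V\to d$ and $\bE V^2\to d^2+2d$. Therefore
\[
2H^2(\calL(T_n),\calL(T_{n+1}))\le\frac{\bE(d-V)^2+o(1)}{16n^2}=\frac{d+o(1)}{8n^2},
\]
which implies \eqref{eq:onestep} for large $n$.\qed

\end{document}
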